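\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize]{cleveref}

\newcommand{\meet}{\bigwedge}
\newcommand{\greed}{\mathcal{G}_{S}}
\newcommand{\opt}{\mathrm{OPT}_{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}

\begin{document}
\title{A Telescoping Proof of the $\log_2(e)$ Guarantee for Greedy Minimum Entropy Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum entropy coupling of distributions $S=\{p_1,\dots,p_m\}$ is a joint distribution of least entropy with these marginals. [Compton, ISIT'22] proved that the greedy coupling has entropy at most $H(\meet S)+\log_2(e)$, where $\meet S$ is the meet of $S$ under majorization. We give a simpler proof. We recompute the meet after every greedy step, and show that the sum of $x\log_2(e/x)$ over its entries falls by at least the entropy the step creates. This takes one tangent-line inequality and one summation by parts. Changing a single inequality lowers the constant to $(n-1)\log_2\frac{n}{n-1}$ for distributions on $n$ states, which is best possible for every $n\ge2$.
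\end{abstract}

\section{Introduction}
In the minimum entropy coupling problem, we are handed $m$ distributions $S=\{p_1,\dots,p_m\}$ on $n$ states, and we look for a joint distribution of least entropy among those with marginals $p_1,\dots,p_m$. The problem arises in causal inference \cite{kocaoglu} and random number generation \cite{li}, and it is NP-hard \cite{kovacevic}.

The first additive guarantees were measured against the lower bound $H(\meet S)$. For $m=2$, \cite{cgv} came within $1$ bit of it, and \cite{rossi} proved the same for the greedy algorithm of \cite{kocaoglu}. For general $m$, \cite{li} came within $2$ bits. Compton \cite{compton} then proved that the greedy coupling $\greed$ satisfies
\begin{equation}\label{eq:main}
H(\greed)\le H\left(\textstyle\meet S\right)+\log_2(e),
\end{equation}
and that no smaller universal constant is possible. A stronger lower bound, the profile, was introduced in \cite{profile,shkel}, and \cite{profile} placed the greedy coupling within about $1.22$ bits of it. That guarantee has a larger benchmark, so it does not contain \eqref{eq:main}. Approximation schemes are now known for fixed $m$ \cite{ptas} and for arbitrary $m$ \cite{wang}.

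We know of two earlier routes to \eqref{eq:main}. The proof in \cite{compton} splits $\meet S$ by a geometric distribution, establishes a strengthened form of majorization, and takes a limit. The shorter route is the remaining-mass method of \cite[Sec.~4.2]{profile}, given in compact form by Wang \cite[Lemma~2.1]{wang}. For each threshold $y$, it bounds the mass of the greedy states of size at most $y$ by $\max_{p\in S}\sum_k\min(p(k),y)$. To reach \eqref{eq:main}, one compares this with the same sum for $\meet S$ by a majorization inequality, writes entropy as an integral over thresholds, and evaluates the resulting integral.

\emph{Our Contributions: }
We prove \eqref{eq:main} from an inequality about a single greedy step, with no thresholds, integrals, limits, or appeal to a majorization inequality (see \cref{tab:proofs}). In \cref{sec:step}, we read off from the definition of the meet how one step changes it. In \cref{sec:main}, a three-line computation turns this into \eqref{eq:main}. These two sections are the entire proof. In \cref{sec:exact}, we show that the same computation gives the exact worst-case gap for each $n$. The lower bound there is due to \cite{compton}, while the matching upper bound is new to our knowledge.

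The closest precedent for our argument is \cite[Sec.~4.1]{profile}, which follows the profile of the uncoupled mass from step to step and obtains guarantees for small $m$. We take the idea of a step-by-step potential from there. Our observation is that if one follows the meet instead, the number of marginals plays no role in a step. Combining a tangent line with summation by parts is the classical way of proving the inequalities of Karamata and of Tomi\'c and Weyl (see \cite{moa}).

\begin{table}[htbp]
\caption{Ingredients of the Proofs of \eqref{eq:main}}
\label{tab:proofs}
\centering
\begin{tabular}{|p{0.15\columnwidth}|p{0.30\columnwidth}|p{0.37\columnwidth}|}
\hline
\textbf{Proof} & \textbf{Fact about greedy} & \textbf{Passage to entropy}\\
\hline
\cite{compton} & Bound on each state given all earlier ones & Geometric splitting, strong majorization, a limit\\
\hline
\cite{profile,wang} & Bound on remaining mass at each threshold & Majorization inequality, integration over thresholds\\
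\hline
Here & Effect of one step on the meet & Tangent line, summation by parts\\
\hline
\end{tabular}
\end{table}

\section{Background}
\emph{Notation: }
Logarithms are to base $2$. For a non-negative vector $p$ of any total mass, $H(p)=\sum_k p(k)\log\frac1{p(k)}$, where zero entries contribute $0$. We write $p^\downarrow$ for $p$ sorted in non-increasing order, and $\opt$ for a minimum entropy coupling of $S$.

\emph{Greedy Minimum Entropy Coupling: }
The algorithm of \cite{kocaoglu} keeps $m$ \emph{residual} vectors, initially $p_1,\dots,p_m$. Until they are zero, it repeats the following step.
\begin{enumerate}
\item Select a largest entry of each residual, breaking ties arbitrarily. Let $g$ be the smallest selected value.
\item Give mass $g$ to the tuple of selected indices, and subtract $g$ from each selected entry.
\end{enumerate}
The residuals always have equal total mass. Each step empties a selected entry, so the algorithm halts and no tuple is used twice. Hence the entropy $H(\greed)$ of the output is the sum of $g\log\frac1g$ over all steps.

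\emph{Majorization: }
Let $R$ be a finite family of non-negative vectors of length $n$ with equal total mass. Its \emph{meet} $\meet R$ is the vector $a$ defined by
\begin{equation}\label{eq:prefix}
\sum_{k\le j}a(k)=\min_{p\in R}\sum_{k\le j}p^\downarrow(k),\qquad 0\le j\le n.
\end{equation}
The right side is a minimum of non-decreasing concave sequences in $j$, so it is non-decreasing and concave. Thus $a(1)\ge\dots\ge a(n)\ge0$. Subtracting \eqref{eq:prefix} from the total mass gives
\begin{equation}\label{eq:tail}
\sum_{k>j}a(k)=\max_{p\in R}\sum_{k>j}p^\downarrow(k).
\end{equation}
A distribution $p$ is majorized by a distribution $q$ if no prefix sum of $p^\downarrow$ exceeds that of $q^\downarrow$. So $\meet S$ is the usual greatest lower bound of $S$ in this order \cite{lattice}. Since $H(\meet S)\le H(\opt)$ \cite{cgv}, \eqref{eq:main} places the greedy coupling within $\log_2(e)$ bits of the optimum.

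\section{Characterization of One Greedy Step}\label{sec:step}
The size of a step is the first entry of the current meet, and no tail sum of the meet grows:

\begin{lemma}\label{lem:step}
Let $a$ and $b$ be the meets of the residuals just before and just after a step of size $g$, and let $D_j=\sum_{k>j}(a(k)-b(k))$. Then $a(1)=D_0=g$, and $D_j\ge0$ for all $0\le j\le n$.
\end{lemma}
\begin{proof}
For $j=1$, the right side of \eqref{eq:prefix} is the algorithm's definition of $g$. Every residual loses mass $g$, so $D_0=g$. Finally, $\sum_{k>j}p^\downarrow(k)$ is the least sum of $n-j$ entries of $p$, which cannot grow when an entry is reduced. So \eqref{eq:tail} gives $D_j\ge0$.
\end{proof}

\section{Greedy Coupling is Within $\log_2(e)$ Bits of the Meet}\label{sec:main}
We can now prove the main theorem of \cite{compton}:

\begin{theorem}\label{thm:main}
$H(\greed)\le H(\meet S)+\log_2(e)$.
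\end{theorem}
\begin{proof}
Let $\phi(x)=x\log\frac ex$ with $\phi(0)=0$, and define the potential $\Phi(a)=\sum_k\phi(a(k))$. The function $\phi$ is concave on $[0,\infty)$, with $\phi'(x)=\log\frac1x$ for $x>0$.

\begin{claim}\label{claim:drop}
With $a,b,g$ as in \cref{lem:step}, $\Phi(a)-\Phi(b)\ge g\log\frac1g$.
\end{claim}
\begin{proof}
Let $a(1),\dots,a(d)$ be the positive entries of $a$. As $D_d\ge0$, the vector $b$ also vanishes beyond index $d$. Then:
\begin{align}
&\Phi(a)-\Phi(b)\notag\\
&\ge\sum_{k=1}^{d}\bigl(a(k)-b(k)\bigr)\log\frac1{a(k)}\label{step:tangent}\\
&=D_0\log\frac1{a(1)}+\sum_{j=1}^{d-1}D_j\log\frac{a(j)}{a(j+1)}\label{step:parts}\\
&\ge g\log\frac1g.\label{step:lemma}
\end{align}
\eqref{step:tangent} holds because $\phi$ lies below its tangent line at $a(k)$. \eqref{step:parts} is summation by parts: substitute $\log\frac1{a(k)}=\log\frac1{a(1)}+\sum_{j<k}\log\frac{a(j)}{a(j+1)}$. \eqref{step:lemma} uses \cref{lem:step} and $a(j)\ge a(j+1)$.
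\end{proof}

The meet starts at $\meet S$ and ends at the zero vector. Summing \cref{claim:drop} over all steps therefore gives $H(\greed)\le\Phi(\meet S)=H(\meet S)+\log_2(e)$.
\end{proof}

The proof also covers the infinite families of distributions on $n$ states that appear in \cite{compton}. Minima and maxima over the family become infima and suprema. The algorithm may then run forever, but $\Phi\ge0$ throughout, so the bound holds for every partial sum of $H(\greed)$.

\section{The Exact Gap for $n$ States}\label{sec:exact}
For $n\ge2$, let $c_n=(n-1)\log\frac n{n-1}$. These constants increase from $c_2=1$ toward $\log_2(e)$. Replacing the tangent line by Jensen's inequality sharpens \cref{thm:main}:

\begin{theorem}\label{thm:sharp}
If the distributions in $S$ have $n\ge2$ states, then $H(\greed)\le H(\meet S)+c_n$.
\end{theorem}
\begin{proof}
Fix a step, keep the notation of \cref{claim:drop}, and let $s=\sum_k b(k)$. Since $s+g=\sum_k a(k)\le n\,a(1)=ng$, we have $s/g\le n-1$. Let $\psi(x)=x\log(1+\frac1x)$ with $\psi(0)=0$. This function is increasing, because $\ln(1+\frac1x)>\frac1{1+x}$ for $x>0$. Then:
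\begin{align}
&H(a)-H(b)\notag\\
&=\sum_{k=1}^d\bigl(a(k)-b(k)\bigr)\log\frac1{a(k)}
 -\!\!\sum_{k:\,b(k)>0}\!\!b(k)\log\frac{a(k)}{b(k)}\notag\\
&\ge g\log\frac1g-g\,\psi(s/g)\label{step:jensen}\\
&\ge g\log\frac1g-g\,c_n.\label{step:mono}
\end{align}
In \eqref{step:jensen}, the first sum is bounded by \eqref{step:parts} and \eqref{step:lemma}. The second sum is empty if $s=0$. Otherwise it is at most $s\log\frac{s+g}s=g\,\psi(s/g)$, by Jensen's inequality with weights $b(k)/s$. \eqref{step:mono} uses $\psi(s/g)\le\psi(n-1)=c_n$. The step sizes add to $1$, so summing over all steps proves the theorem.
\end{proof}

No coupling can improve on $c_n$ in general. This is shown in the proof of \cite[Theorem~4]{compton}, using the family of all distributions on $n$ states. For completeness we give that argument, keeping only the finitely many distributions it needs.

\begin{theorem}\label{thm:tight}
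For every $n\ge2$ and $c<c_n$, some finite set $S$ of distributions on $n$ states has $H(\opt)>H(\meet S)+c$.
\end{theorem}
\begin{proof}
Let $\rho=1-\frac1n$ and $\gamma_i=\rho^{i-1}/n$. Take $S=\{p_1,\dots,p_m\}$ with
\[
p_i=(1-\rho^i,\gamma_i,\dots,\gamma_i),
\]
where $\gamma_i$ appears $n-1$ times. As $p_1$ is uniform, so is $\meet S$, and $H(\meet S)=\log n$. Let $q(1)\ge q(2)\ge\cdots$ be the masses of $\opt$, padded with zeros.

\begin{claim}\label{claim:prefix}
$\sum_{k\le i}q(k)\le1-\rho^i$ for $0\le i\le m$.
\end{claim}
\begin{proof}
We induct on $i$, the case $i=0$ being trivial. If $q(i)\le\gamma_i$, the sum is at most $1-\rho^{i-1}+\gamma_i=1-\rho^i$. Otherwise each of $q(1),\dots,q(i)$ exceeds $\gamma_i$. All of them must then map to the first state of $p_i$, which has mass $1-\rho^i$.
\end{proof}

Since $\gamma_1+\dots+\gamma_i=1-\rho^i$, and sorting can only raise prefix sums, $q$ is majorized by $\gamma=(\gamma_1,\dots,\gamma_m,\rho^m)$. By Schur concavity of entropy \cite{moa},
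\[
H(\opt)\ge H(\gamma)\ge\sum_{i=1}^m\gamma_i\log\frac1{\gamma_i}.
\]
As $\sum_{i\ge1}\gamma_i=1$ and $\sum_{i\ge1}(i-1)\gamma_i=n-1$, the right side tends to $\log n+c_n$ as $m\to\infty$. Any sufficiently large $m$ proves the theorem.
\end{proof}

Thus, over instances with $n$ states, both $H(\greed)-H(\meet S)$ and $H(\opt)-H(\meet S)$ have supremum exactly $c_n$. Letting $n$ grow recovers the result of \cite{compton} that no algorithm satisfies \eqref{eq:main} with a smaller constant.

\end{document}
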